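\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{NTP$_2$ valued fields with Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\mm}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\VFA}{\mathrm{VFA}}

\begin{document}
\begin{abstract}
We prove that the nonstandard Frobenius map on an algebraically closed or separably closed valued field is NTP$_2$ in every characteristic. It remains so when NTP$_2$ structure is added to the residue field and the value group. Previously, NTP$_2$ was known in characteristic $0$. We also prove that an NIP theory with a generic automorphism is NTP$_2$ if algebraically closed substructures are amalgamation bases, and that it can have TP$_2$ otherwise.
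\end{abstract}

\maketitle

\section{Introduction}
This paper is about the combinatorial complexity of the maps $x\mapsto x^q$ on valued fields, uniformly in $q$. By a \emph{Frobenius ultraproduct} we mean an ultraproduct $(K,v,\sigma)$ of structures $(K_n,v_n,x\mapsto x^{q_n})$, where $(K_n,v_n)$ is a separably closed, nontrivially valued field of characteristic $p_n>0$ and the $q_n$ are powers of $p_n$ tending to infinity along the ultrafilter. Such a structure is not simple, because of its value group. It is not NIP, because of the pseudofinite fixed field in its residue field. The natural question is whether it is NTP$_2$. When $p_n$ tends to infinity, the answer is known.

\begin{fact}[Chernikov--Hils, \cite{CH14}]
Every algebraically closed Frobenius ultraproduct of characteristic $0$ in which $\sigma$ is surjective is NTP$_2$.
\end{fact}

Dor and Halevi removed the surjectivity assumption.

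\begin{fact}[Dor--Halevi, \cite{DHa}]
Every Frobenius ultraproduct of characteristic $0$ is NTP$_2$.
\end{fact}

This leaves the high powers of Frobenius in a fixed characteristic $p$, for which the question has, to our knowledge, remained open. The argument of \cite{CH14} needs elimination of field quantifiers, and that fails in characteristic $p$ (Example \ref{noQE}). Our first main result, Theorem \ref{main} below, settles the question.

\begin{Thm*}
Every Frobenius ultraproduct $(K,v,\sigma)$ is NTP$_2$. For any expansion of it by relations on the residue field and the value group,
$$(K,v,\sigma,\dots)\textrm{ is NTP$_2$ }\Longleftrightarrow (Kv,vK,\sigma,\dots)\textrm{ is NTP$_2$}.$$
\end{Thm*}

For the statement on expansions, we follow the method which Jahnke and Simon \cite{JS}, building on \cite{CH14}, used for NIP henselian fields. It has two steps. First, elements of the stably embedded residue field and value group are absorbed into an indiscernible sequence until the extension under study is immediate. Second, the type of an immediate extension is governed by NIP formulas, and these cannot tell the terms of the sequence apart.

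Our proof of NTP$_2$ itself uses NIP formulas in a way similar to the second step. However, the quantifier-free formulas, which are NIP, determine a type only up to the choice of an extension of $\sigma$ to an algebraic closure. These extensions form a coset of a compact group. Every term of the sequence asks for a subset of this coset of Haar measure at least some fixed $\varepsilon>0$, so many terms can be satisfied together. A measure on the completions of a quantifier-free type was used in a similar way by Johnson \cite{Joh} for fields with several orderings and valuations. The one deep result we rely on is the description of the theory of Frobenius by Dor and Hrushovski \cite{DH}, recalled in Fact \ref{DH}.

The measure argument is not specific to fields. A stable theory with a generic automorphism is simple \cite{CP,Pil}, and one may ask whether an NIP theory with a generic automorphism is always NTP$_2$. In the presence of the strict order property there is no model companion unless the automorphism is restricted \cite{KS}, so the question is understood in positive logic. The answer is yes for ordered abelian groups \cite{DM}, and for valued fields of residue characteristic $0$ with a cross-section or an angular component \cite{DGM}. Our second main result (Theorem \ref{generic} and Proposition \ref{counter}) answers the general question.

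\begin{Thm*}
Let $T_0$ be a complete NIP theory with quantifier elimination, and let $T_\sigma$ be the theory of its models with an automorphism. If the models of $T_\sigma$ can be amalgamated over algebraically closed substructures, then $T_\sigma$ is positively NTP$_2$. Without the amalgamation hypothesis, the conclusion can fail.
\end{Thm*}

Section \ref{transfer} contains the transfer method in the form we need, and a lemma on NIP formulas. In section \ref{auto}, we give the measure argument, prove the second theorem and treat ultraproducts of algebraically closed fields. In section \ref{sep}, we pass to separably closed fields and finish the proof of the first theorem.

\section{An NTP$_2$ transfer principle}\label{transfer}

A formula $\phi(x,y)$ has \emph{TP$_2$} if there are $k$ and an array $(b_{ij})_{i,j<\omega}$ such that every row $\{\phi(x,b_{ij}):j<\omega\}$ is $k$-inconsistent and every path $\{\phi(x,b_{if(i)}):i<\omega\}$ is consistent. Otherwise it is \emph{NTP$_2$}. A theory is NTP$_2$ if all its formulas are. Monster models are taken to be saturated, and \emph{small} means of smaller cardinality than the monster.

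Let $T$ be a complete theory and $D$ a $\emptyset$-definable set, possibly spread over several sorts. We use the following versions of the two conditions of \cite{JS}.

\begin{description}
\item[(SE)] $D$ is stably embedded.
\item[(Im)] If $M\prec M'$ are small models with $D(M)=D(M')$ and $a$ is a finite tuple from $M'$, then every formula in $\tp(a/M)$ is implied by an instance of an NTP$_2$ formula which lies in $\tp(a/M)$.
\end{description}

Lemma \ref{extend} and Theorem \ref{SEIm} are variants of \cite[Lemma 3.8, Theorem 4.1]{CH14} and \cite[Lemma 2.2, Theorem 2.3]{JS}. We include proofs because our (Im) is phrased differently.

Let $p(x,y)$ be a complete type, with $y$ a small tuple, and let $q((y_j)_{j<\omega})$ be the type of an indiscernible sequence. Call $(p,q)$ \emph{persistent} if there is an array $(c_{ij})_{i,j<\omega}$ whose rows realize $q$ and such that $\bigcup_i p(x,c_{if(i)})$ is consistent for all $f$. By Ramsey's theorem and compactness, the array can then be chosen with any number of rows, all mutually indiscernible. By compactness, the union of an increasing chain of persistent pairs is persistent.

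\begin{lem}\label{extend}
Let $(p,q)$ be persistent and $(a,c)\models p$.
\begin{enumerate}
\item There are an enumeration $c'\supseteq c$ of a small model and $q'\supseteq q$ such that $(\tp(a,c'),q')$ is persistent.
\item Assume \textup{(SE)} and that the structure induced on $D$ is NTP$_2$. For every small tuple $d$ from $D$, there is $q'\supseteq q$ such that $(\tp(a,cd),q')$ is persistent.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Extend all entries of an array to enumerations of models, all of the same type. Extract an array with very many mutually indiscernible rows, and realize $p$ along its first column. Infinitely many rows have the same type, and the same type of the first entry over this realization. An automorphism moves the realization and the $y$-part of one of these first entries to $(a,c)$.

(2) Let $p'=\tp(a,cd)$ and fix $n$. We construct $n$ indiscernible sequences whose $y$-parts realize $q$ and such that $p'$ is consistent along all paths. This suffices: by compactness we get very many such sequences, and infinitely many of them have the same type.

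Take mutually indiscernible rows $I_i=(c_{ij})_j$ witnessing persistence, divided into blocks of sizes $\kappa_1>\dots>\kappa_n>|T|+|cd|$. We may assume that $(a,c_{i0})\models p$ for all $i$. Choose $d_i$ with $(a,c_{i0}d_i)\models p'$. We build sequences $J_1,\dots,J_n$ so that, for each $l$, the $y$-parts of $J_1,\dots,J_l$ and the rows in the blocks after the $l$th are mutually indiscernible.

At step $l$, let $C$ consist of the $y$-parts of $J_1,\dots,J_{l-1}$ and the rows in the blocks after the $l$th. Let $e\subseteq D$ consist of the remaining parts of $J_1,\dots,J_{l-1}$ and the $d_i$ from these later blocks. For $i$ in block $l$, put $r_i(z,c_{i0})=\tp(e/Cc_{i0})$. Then $\bigcup_jr_i(z,c_{ij})$ is consistent for some $i$. Otherwise, by the choice of $\kappa_l$, one formula would be $k$-inconsistent along infinitely many of these rows, for one $k$. It would have TP$_2$ with its object variables in $D$, and (SE) would give TP$_2$ in the induced structure.

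For this $i$, Ramsey's theorem gives a conjugate of $I_i$ over $Cc_{i0}$ which is indiscernible over $Ce$. After a further conjugation over $Cec_{i0}$, it is the $y$-part of a $Ce$-indiscernible sequence $J_l$ beginning with $c_{i0}d_i$.

Each $J_l$ is indiscernible over the earlier sequences together with the first terms of the later ones. Working from $J_n$ down to $J_1$, we see that every path has the same type as the first column. Along that column, $a$ realizes $p'$.
\end{proof}

\begin{thm}\label{SEIm}
If \textup{(SE)} and \textup{(Im)} hold and the structure induced on $D$ is NTP$_2$, then $T$ is NTP$_2$.
\end{thm}
\begin{proof}
Suppose that $\phi$ has TP$_2$. Then there is a persistent pair $(\tp(a,b),q)$ such that $\phi(a,b)$ holds and $\phi$ is $k$-inconsistent along realizations of $q$. We enlarge $b$ in $\omega$ rounds. In round $n$, we first extend the current tuple to a model $M_n$ by Lemma \ref{extend}(1). We then choose a small model $M'_n$ containing $M_n$, $a$ and $M'_{n-1}$, and append $D(M'_n)$ by Lemma \ref{extend}(2).

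The unions satisfy $M\prec M'$, $D(M)=D(M')$ and $a\in M'$, and $(\tp(a,M),q')$ is persistent for some $q'\supseteq q$. By (Im), $\phi(x,b)$ is implied by some $\psi(x,c)\in\tp(a/M)$ with $\psi$ NTP$_2$. But an array witnessing persistence shows that $\psi$ has TP$_2$.
\end{proof}

This yields the NTP$_2$ counterpart of \cite[Proposition 2.5]{JS}.

\begin{prop}\label{enrich}
Let $T$ be NTP$_2$ and $D$ stably embedded. Let $T'$ be obtained by expanding the induced structure on $D$ to an NTP$_2$ structure $D'$. Then $T'$ is NTP$_2$.
\end{prop}
\begin{proof}
We use two standard facts from \cite[Appendix]{CHr}. A definable set is stably embedded if and only if all automorphisms of its induced structure lift to the monster. In that case, small tuples with the same type over the set are conjugate by an automorphism fixing it pointwise.

Let $L\subseteq L'$ be the two languages, and work in a monster model of $T'$. An automorphism of $D'$ lifts to an $L$-automorphism, which then preserves $L'$. So in $T'$ the structure induced on $D$ is $D'$, and (SE) holds.

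Let $M\prec M'$ and $a$ be as in (Im), and let $a''\models\tp_L(a/M)$. Choose $M''$ such that $M''a''$ and $M'a$ have the same $L$-type over $M$. As $M'$ is a model, stable embeddedness gives $\tp_L(M'/D(M'))\vdash\tp_L(M'/D)$. Since $D(M')\subseteq M$, some $L$-automorphism fixing $M\cup D$ sends $M'$ to $M''$, and it preserves $L'$. Hence $\tp_L(a/M)\vdash\tp_{L'}(a/M)$. This gives (Im) for $T'$, and Theorem \ref{SEIm} applies.
\end{proof}

The next lemma resembles the second step of the method. If $T$ has Skolem functions and $(b_j)_{j\in\mathbb Z}$ is indiscernible, then $b_j\mapsto b_{j+1}$ extends to an automorphism of the Skolem hull of the sequence. We call it the \emph{shift}.

\begin{lem}\label{row}
Let $T$ have Skolem functions. Let $(b_{ij})_{j\in\mathbb Z}$, for $i<|T|^+$, be mutually indiscernible sequences of finite tuples, and let $a$ be a finite tuple. Then there is a row, with Skolem hull $N$ and shift $\tau$, such that
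$$\models\theta(a,c)\leftrightarrow\theta(a,\tau c)$$
for every NIP formula $\theta(x,z)$ and every tuple $c$ from $N$.
\end{lem}
\begin{proof}
Otherwise there are one NIP formula $\theta$, one tuple $t$ of terms and, for infinitely many $i$, increasing tuples $J_i,J'_i$ of indices such that $\theta(a,t(b_{iJ_i}))$ holds and $\theta(a,t(b_{iJ'_i}))$ fails. By mutual indiscernibility, replacing $J_i$ by $J'_i$ for any set of these $i$ does not change the type of $(b_{iJ_i})_i$. So $\theta$ shatters the sequence $(t(b_{iJ_i}))_i$, a contradiction.
\end{proof}

\section{An NTP$_2$ transfer principle for generic automorphisms}\label{auto}

Let $T_0$ be a complete NIP theory with quantifier elimination in a language $L$. In this section, $\acl$ is algebraic closure in the sense of $T_0$. Let $L_\sigma=L\cup\{\sigma,\sigma^{-1}\}$, and let $T_\sigma\supseteq T_0$ be an $L_\sigma$-theory which says that $\sigma$ is an automorphism with inverse $\sigma^{-1}$. It may have further axioms. A \emph{base} is a substructure $(A,\sigma)$ of a model of $T_\sigma$. We write $\Sigma(A)$ for the set of $L$-automorphisms of $\acl(A)$ extending $\sigma|_A$. Consider the following conditions.

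\begin{description}
\item[(Ex)] For every base $A$ and every $s\in\Sigma(A)$, the structure $(\acl(A),s)$ is a base.
\item[(Am)] Any two models of $T_\sigma$ with a common substructure $A=\acl(A)$ embed over $A$ into a third.
\end{description}

If $T_\sigma$ has no further axioms, then (Ex) is automatic.

\begin{Def}[cf.\ \cite{HK}]
The theory $T_\sigma$ has \emph{positive TP$_2$} if there are existential formulas $\phi(x,y)$ and $\psi(y_1,\dots,y_k)$ and an array $(b_{ij})_{i,j<\omega}$ in a model of $T_\sigma$ such that
\begin{enumerate}
\item $\psi(y_1,\dots,y_k)\wedge\bigwedge_l\phi(x,y_l)$ has no solution in any model of $T_\sigma$,
\item $\psi$ holds of all increasing $k$-tuples from each row,
\item every path $\{\phi(x,b_{if(i)}):i<\omega\}$ is finitely satisfiable in the model.
\end{enumerate}
Otherwise $T_\sigma$ is \emph{positively NTP$_2$}.
\end{Def}

If $T_\sigma$ is positively NTP$_2$ and has a model companion, then every completion of the companion is NTP$_2$. Indeed, modulo the companion, any $\phi$ and the formula $\neg\exists x\bigwedge_l\phi(x,y_l)$ are equivalent to existential formulas. Condition (1) is then universal, so it passes to $T_\sigma$, while (2) and (3) are preserved in extensions.

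\begin{Def}
A \emph{Galois formula} is a finite disjunction of formulas
$$\exists z\,\big(\chi(\sigma^{-r}x,\dots,\sigma^rx,z)\wedge\theta(x,z)\big),$$
where $\theta$ is a quantifier-free $L_\sigma$-formula and $\chi(u,z)$ is a quantifier-free $L$-formula with $T_0\vdash\forall u\,\exists^{\leq n}z\,\chi(u,z)$ for some $n$. The tuple $z$ may be empty.
\end{Def}

Up to equivalence, Galois formulas are closed under Boolean combinations. For negation, note that the displayed formula fails exactly when, for some $m\leq n$, $\chi$ has precisely $m$ solutions and there are $m$ distinct solutions satisfying $\neg\theta$. The number of solutions is a quantifier-free condition in $T_0$. Note also that the truth of a Galois formula at a tuple from a base $A$ depends only on the action of $\sigma$ on $\acl(A)$.

\begin{lem}\label{galois}
Assume \textup{(Am)}. If $T_\sigma$ has positive TP$_2$, then $\phi$ can be taken to be a Galois formula.
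\end{lem}
\begin{proof}
Let $\Phi(x,y)$ be the set of Galois formulas implied by $\phi$ modulo $T_\sigma$. We claim that if $c\models\Phi$ in $M\models T_\sigma$, then $\phi(c)$ holds in some model of $T_\sigma$ extending $M$.

Let $A=\acl(\sigma^ic:i\in\mathbb Z)$. Suppose that $\phi(c)$ is inconsistent with $T_\sigma$ and the diagram of $A$. Then $\phi$ implies $\neg\exists z\,\theta$ for some quantifier-free formula $\theta(c,e)$ true in $A$. As $e$ is algebraic over finitely many $\sigma^ic$, it follows that $\phi$ implies the negation of a Galois formula true of $c$. This contradicts $c\models\Phi$. So $A$ embeds into a model of $T_\sigma$ satisfying $\phi(c)$, and (Am) proves the claim.

Applying the claim $k$ times, we see that $\{\psi\}\cup\bigcup_l\Phi(x,y_l)$ is inconsistent with $T_\sigma$. By compactness, (1) holds for a single $\phi'\in\Phi$ in place of $\phi$. Conditions (2) and (3) hold with the same array.
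\end{proof}

For a base $A$, the set $\Sigma(A)$ is a coset of the profinite group $\Aut_L(\acl(A)/A)$. It therefore carries a Haar probability measure. For a Galois formula $\phi$ and a tuple $c$ from $A$, put
$$[\phi(c)]=\{s\in\Sigma(A):(\acl(A),s)\models\phi(c)\}.$$

\begin{lem}\label{haar}
For every Galois formula $\phi$ there is $\varepsilon>0$ such that, for all $A$ and $c$, the set $[\phi(c)]$ is open, and is either empty or of measure at least $\varepsilon$.
\end{lem}
\begin{proof}
We may assume that $\phi$ has one disjunct, with $\chi$, $\theta$ and $n$ as in the definition. Write $\theta$ as an $L$-formula in the $\sigma^ix$ and $\sigma^iz$ with $|i|\leq m$. Let $s\in[\phi(c)]$, with witness $e$. Each $s^ie$ solves an instance of $\chi$ over $A$, so it has at most $n$ conjugates over $A$. Hence the pointwise stabilizer $G$ of $(s^ie)_{|i|\leq m}$ in $\Aut_L(\acl(A)/A)$ is open of index at most $n^{2m+1}$. For $g\in G$ and $|i|\leq m$ we have $(sg)^ie=s^ie$. Thus $sG\subseteq[\phi(c)]$, and we can take $\varepsilon=n^{-2m-1}$.
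\end{proof}

\begin{thm}\label{generic}
If $T_\sigma$ satisfies \textup{(Ex)} and \textup{(Am)}, then it is positively NTP$_2$.
\end{thm}
\begin{proof}
Suppose not, and take $\phi$, $\psi$ and an array as in the definition. By Lemma \ref{galois}, we may assume that $\phi$ is a Galois formula. Skolemize the model containing the array. In an elementary extension, we find arbitrarily many mutually indiscernible rows indexed by $\mathbb Z$ which still satisfy (2), and a tuple $a$ with $\models\phi(a,b_{i0})$ for all $i$. Let $(b_j)_{j\in\mathbb Z}$ be a row given by Lemma \ref{row}, with Skolem hull $N$ and shift $\tau$.

Let $A$ be the $L_\sigma$-substructure generated by $N$ and $a$. A quantifier-free $L_\sigma$-formula is an $L$-formula in iterates of its variables, so it is NIP. Hence $\tau$ extends to an $L_\sigma$-automorphism of $A$ fixing $a$. Extend it further to an $L$-automorphism of $\acl(A)$, still called $\tau$.

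The restriction $s_0$ of $\sigma$ to $\acl(A)$ lies in $[\phi(a,b_0)]$. Since $\tau$ commutes with $\sigma$ on $A$, we get
$$\tau^js_0\tau^{-j}\in[\phi(a,b_j)]\qquad\text{for all }j.$$
By Lemma \ref{haar}, all the sets $[\phi(a,b_j)]$ have measure at least $\varepsilon$. So there are $j_1<\dots<j_k$ and some $s$ lying in every $[\phi(a,b_{j_l})]$.

By (Ex), $(\acl(A),s)$ is a substructure of a model of $T_\sigma$. In this model, $\phi(a,b_{j_l})$ holds for all $l$. So does $\psi(b_{j_1},\dots,b_{j_k})$, because it has witnesses in $N$ and $s$ agrees with $\sigma$ on $N$. This contradicts (1).
\end{proof}

\begin{prop}\label{counter}
There is a complete NIP theory with quantifier elimination such that the theory of its models with an automorphism has positive TP$_2$.
\end{prop}
\begin{proof}
Let $E$ be an equivalence relation on $\mathbb Q$ with infinitely many classes, all dense. The structure $(\mathbb Q,<,E)$ eliminates quantifiers, so it is NIP. Let $M$ have the sorts $B=\mathbb Q/E$ and $C=B^2\times\mathbb Q$, with the projection $\pi:C\to B^2$, the colouring $c:C\to B$ given by the last coordinate, and the relation $\beta$ of strict betweenness inside each fibre of $\pi$. Then $M$ is interpretable in $(\mathbb Q,<,E)$. Let $T_0$ be the Morleyization of its theory, and let $\phi(x;y,b)$ be
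$$\exists z,u\,\big(\pi(z)=(x,y)\wedge c(z)=b\wedge\sigma z=z\wedge\beta(u,z,\sigma u)\big).$$
If this holds in a model of $T_0$ with an automorphism, then $\sigma$ reverses the fibre over $(x,y)$. So $z$ is its only fixed point in that fibre. Thus (1) holds with $\psi(yb,y'b')$ the formula $y=y'\wedge b\neq b'$.

Choose $f:B^2\to B$ such that every finite partial function from $B$ to $B$ is extended by some $f(x,\cdot)$. By back-and-forth, every point of $\mathbb Q$ is fixed by an order-reversing bijection which preserves each $E$-class. Hence $M$ has an automorphism which fixes $B$ pointwise and reverses the fibre over $(x,y)$ about a point of colour $f(x,y)$, for all $x,y$. The array of all pairs $(y,b)$, with rows indexed by $y$, now satisfies (2) and (3).
\end{proof}

We turn to valued fields. An automorphism $\sigma$ of a valued field is \emph{contractive} if $v(\sigma x)>n\,v(x)$ for all $n\in\mathbb N$ whenever $0<v(x)<\infty$.

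\begin{fact}[Dor--Hrushovski, \cite{DH}]\label{DH}
The theory of valued fields with a contractive automorphism has a model companion, which we denote by $\VFA$.
\begin{enumerate}
\item Its models are, up to elementary equivalence, the Frobenius ultraproducts with all $K_n$ algebraically closed.
\item An isomorphism of valued difference fields between algebraically closed subfields of two models, both stable under $\sigma^{\pm1}$, is elementary.
\item The residue field and the value group are stably embedded and orthogonal. Their induced structures are, up to parameters, those of a difference field and of an ordered difference group.
\end{enumerate}
\end{fact}

Part (2) is the elimination of quantifiers up to algebraically bounded ones.

\begin{thm}\label{VFA}
Every completion of $\VFA$ is NTP$_2$.
\end{thm}
\begin{proof}
Let $T_0$ be the theory of algebraically closed nontrivially valued fields of the given equal characteristic, in the language with a divisibility relation. It is NIP and eliminates quantifiers, and $\acl$ is the field-theoretic algebraic closure. Let $T_\sigma$ say in addition that $\sigma$ is a contractive automorphism. Its model companion is $\VFA$ together with the axioms for the characteristic.

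If $A$ is a base, then the value group of $\acl(A)$ is the divisible hull of the value group of the fraction field of $A$. So every $s\in\Sigma(A)$ is contractive, and $(\acl(A),s)$ embeds into a model of $\VFA$. This gives (Ex). For (Am), extend both models to models of $\VFA$. By Fact \ref{DH}(2), these are elementarily equivalent over $A$, so they can be amalgamated over $A$. Now apply Theorem \ref{generic}.
\end{proof}

We end the section by showing that, in positive characteristic, the choice of an extension of $\sigma$ matters even for immediate extensions of models. We write $\rv$ for the leading term map $K^\times\to K^\times/(1+\mm)$.

\begin{ex}\label{noQE}
Let $N$ be a countable model of $\VFA$ of characteristic $p>0$. Let $P\in N[X_0,\dots,X_r]$ be nonzero, and consider a closed ball with centre $c\in N$ and radius $\gamma\in vN$, $\gamma<0$. Expand $P=\sum P_\mu\prod_i(X_i-\sigma^ic)^{\mu_i}$. For all but finitely many $\delta\in(\gamma,0)$, the values $v(P_\mu)+\sum_i\mu_i\sigma^i(\delta)$ of the nonzero terms are distinct. Take $e\in N$ of such a value $\delta$, and let $B$ be the closed ball of radius $\delta/2$ around $c+e$. Then $\rv(P)$ is constant on $B\times\sigma B\times\dots\times\sigma^rB$.

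Repeating this for all $P$ gives a chain of balls of negative radius. Let $t$ lie in their intersection in the monster. The $\sigma^it$ are algebraically independent over $N$ and generate an immediate extension. Moreover, $\sigma^it\mapsto\sigma^it+i$ defines an $N$-automorphism of this field which preserves leading terms. Put $a=t^p-t$ and $b=\sigma t-t$. The automorphism fixes each $\sigma^ia$ and adds $1$ to each $\sigma^ib$. Hence every difference polynomial over $N$ has the same leading term at $(a,b)$ and at $(a,b+1)$. Yet the formula
$$\exists z\,(z^p-z=x\wedge\sigma z-z=y)$$
holds of the first pair and fails for the second.
\end{ex}

\section{Separably closed fields with Frobenius}\label{sep}

It remains to treat Frobenius ultraproducts in which the $K_n$ are imperfect. Their model theory is developed in \cite{DHa}, following \cite{CHr2} in the unvalued case. Proposition \ref{types} is a variant of the relative completeness results of \cite{DHa}. We prove it directly, since we need the more precise Lemma \ref{perturb} in any case.

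Let $(V,U,v,\sigma)$ be a monster model of the theory of the ultraproduct of the pairs $(K_n^{\mathrm{alg}},K_n)$. Then $V\models\VFA$, and $U$ is dense in $V$. Let $p$ be the characteristic exponent of $U$. If $p=1$, all conditions on $p$-independence below are void, and we count the degree of imperfection as finite.

For a subfield $A\subseteq V$, let $A_1$ denote the perfect hull of $\sigma(A)$. We have $U_1\subseteq U$. The \emph{twists} of a tuple $y$ are the elements $(\sigma^iy_l)^{1/p^e}$ with $i\geq1$ and $e\geq0$. In almost every factor, a given twist is a power of $y_l$ whose exponent is a positive power of $p_n$. So it has derivative $0$, and \L o\'s's theorem gives the following two properties. Here $\tilde y$ and $\tilde u$ stand for finite tuples of twists.

\begin{description}
\item[(H1)] If $P\in\OO_v[X,\tilde X]$ is congruent to $X$ modulo $\mm_v$, then $P(u,\tilde u)=0$ for some $u\in\mm_v$.
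\item[(H2)] Let $y\in V^r$ satisfy equations $P_l(y_l,\tilde y)=0$ for $l\leq r$, where $P_l\in U[X,\tilde X]$ and $\frac{\partial P_l}{\partial X}(y_l,\tilde y)\neq0$. Then $y\in U^r$.
\end{description}

Indeed, (H1) is Hensel's lemma in the factors. In (H2), the system has invertible Jacobian in the factors, so its solution is separably algebraic over $K_n$.

Fix a small $K\prec U$.

\begin{Def}\
\begin{enumerate}
\item A small field $A$ with $K\subseteq A\subseteq U$ is \emph{closed} if $A_1\subseteq A$, the extension $U/A$ is separable, and $A$ is algebraically independent from $U_1$ over $A_1$.
\item A small extension $B\subseteq V$ of a closed field $C$ is \emph{admissible} if $B_1\subseteq B$, the extension $B/C$ is separable, and $C$ is algebraically independent from $B_1$ over $C_1$. If $U$ has finite degree of imperfection, we also require $B=CB^p$.
\item Let $B/C$ be admissible and $N\supseteq C$ closed. A $C$-embedding $\iota:B\to U$ of difference fields is \emph{free over $N$} if it has the following two properties. It sends tuples algebraically independent over $CB_1$ to tuples algebraically independent over $NU_1$. It sends tuples $p$-independent over $C$ in $B$ to tuples $p$-independent over $N$ in $U$.
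\end{enumerate}
\end{Def}

Small elementary substructures of $U$ containing $K$ are closed. An extension of closed fields is admissible, and admissibility depends only on the isomorphism type of the difference field $B$ over $C$.

\begin{lem}\label{closed}
If $\iota:B\to U$ is free over $N$, then $\iota(B)N$ is closed.
\end{lem}
\begin{proof}
Put $E=\iota(B)N$, so that $E_1=\iota(B_1)N_1\subseteq E$. Let $s$ and $t$ be transcendence bases of $N/N_1$ and $B/CB_1$. Then $E$ is algebraic over $E_1(s,\iota t)$, and $(s,\iota t)$ is algebraically independent over $U_1$. So $E$ is independent from $U_1$ over $E_1$. Similarly, a $p$-basis of $N$ together with the image of a $p$-basis of $B$ over $C$ generates $E$ over $E^p$ and is $p$-independent in $U$. So $U/E$ is separable.
\end{proof}

\begin{lem}\label{dense}
Let $N$ be closed. Every nonempty open subset of $V^r$ contains a tuple from $U$ which is algebraically independent over $NU_1$. If $U$ has infinite degree of imperfection, the tuple can also be taken $p$-independent over $N$.
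\end{lem}
\begin{proof}
The open set contains $u+\lambda\OO_v^r$ for some $u\in U^r$ and $\lambda\in U^\times$. If the degree of imperfection is infinite, take a tuple $t$ from $U\cap\OO_v$ which is $p$-independent over $N(u,\lambda)$. Then $u+\lambda t$ is $p$-independent over $N$. As $U_1$ is perfect, $U/NU_1$ is separable and the tuple is $p$-independent over $NU_1$. It is therefore algebraically independent over $NU_1$.

In the other case, it is enough to find $t$ in $U\cap\OO_v$ algebraically independent over $N(u,\lambda)U_1$. Fix $d$, $m$ and $s$. In almost every factor, an element $\xi\in K_n\setminus K_n^{p_n}$ has degree $q_n/p^m\geq d^s$ over $K_n^{q_n/p^m}$. Hence the monomials in $\xi,\xi^d,\dots,\xi^{d^{s-1}}$ with exponents below $d$ are linearly independent over that field. By saturation, the transcendence degree of $U/U_1$ is not small, and $t$ exists.
\end{proof}

Let $w$ be the coarsening of $v$ by the convex hull of a small $\sigma^{\pm1}$-invariant subgroup of $vV$. By saturation, $w$ is nontrivial, and it can be chosen trivial on any given small subfield. Let $E\subseteq V$ be a difference subfield on which $w$ is trivial. A \emph{perturbation} of $E$ is an embedding $\iota:E\to V$ of difference fields with $\iota y-y\in\mm_w$ for all $y\in E$.

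\begin{lem}\label{lift}
Let $E\subseteq F$ be difference subfields of $V$ on which $w$ is trivial, and let $\iota$ be a perturbation of $E$.
\begin{enumerate}
\item The map $\iota$ is elementary in $V$, and it fixes residues and values.
\item If $F/E$ has finite transcendence degree, then $\iota$ extends to a perturbation of $F$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\hat E$ be the algebraic closure of $\bigcup_i\sigma^{-i}E$. The valuation $w$ is trivial on $\hat E$ and on $\widehat{\iota E}$. Its residue map commutes with $\sigma$ and maps these two fields onto the same subfield of $Vw$. So $\iota$ extends to a perturbation of $\hat E$. A perturbation satisfies $v(\iota y-y)>v(y)$ for $y\neq0$, so it fixes residues and values. Now use Fact \ref{DH}(2).

(2) By the proof of (1) and Zorn's lemma, it suffices to extend $\iota$ from a field $E=\hat E$ to an element $z\in F\setminus E$ whose iterates are algebraically dependent over $E$. Let $d\geq 1$ be minimal such that $P(z,\dots,\sigma^dz)=0$ for an irreducible polynomial $P$ over $E$. Any $d$ consecutive iterates of $z$ are algebraically independent, so $P$ involves both $X_0$ and $X_d$. Let $p^e$ be maximal such that $P$ is a polynomial in $X_0^{p^e}$. Taking $p^e$-th roots gives an equation $Q(z,\tilde z)=0$ over $E$ with $\frac{\partial Q}{\partial X}(z,\tilde z)\neq0$.

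Put $f(y)=(\iota Q)(y,\tilde y)$ and $\eta=\frac{\partial(\iota Q)}{\partial X}(z,\tilde z)$. Then $f(z)\in\mm_w$ and $w(\eta)=0$. We claim that $f$ has a zero $z'\in z+\mm_w$. If $f(z)\neq0$, choose $\lambda$ with $2v(\lambda)=v(f(z))$. By contractivity, every twist of $\lambda$ has value at least $2v(\lambda)$. Hence $f(z+\lambda u)/(\lambda\eta)$, as a polynomial in $u$ and its twists, is congruent to $u$ modulo $\mm_w$. The claim follows from (H1).

The $w$-residues of $z',\dots,\sigma^{d-1}z'$ are algebraically independent over the residue field of $\iota E$. So $w$ is trivial on the field that these elements generate over $\iota E$. The later iterates of $z'$ are algebraic over this field, by the shifts of the relation $\iota P$, whose leading coefficients in $X_d$ have nonzero residue. Thus $w$ is trivial on $(\iota E)(z',\sigma z',\dots)$, and the residue map identifies this difference field with $E(z,\sigma z,\dots)$.
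\end{proof}

\begin{lem}\label{perturb}
Let $C\subseteq N$ be closed, $B/C$ admissible and $w$ trivial on $B$. Then there is a perturbation $\iota:B\to U$ over $C$ which is free over $N$.
\end{lem}
\begin{proof}
The requirements on $\iota$ form a small partial type in $(V,U)$. So it suffices to meet those concerning a finite tuple $y$ from $B$. Let $F$ be generated over $C$ by $y$ and its twists, so that $F=CF_1(y)$. Since $F_1$ is perfect and $F/C$ is separable, $F/CF_1$ is separable. Choose a separating transcendence basis $x\subseteq y$ of $F/CF_1$. It is also a $p$-basis of $F$ over $C$. Each $y_l$ is a simple root of a polynomial over $CF_1(x)$. Clearing denominators, we obtain equations
\begin{equation}\label{system}
P_l(y_l,\tilde y)=0,\qquad \tfrac{\partial P_l}{\partial X}(y_l,\tilde y)\neq0,\qquad P_l\in C[x][X,\tilde X].
\end{equation}

\smallskip\noindent
\emph{Claim:} The tuple $(x,\sigma x,\sigma^2x,\dots)$ is algebraically independent over $C$, and $F$ has finite transcendence degree over $E=C(x,\sigma x,\dots)$.

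\smallskip
\emph{Proof of the Claim:} Suppose that $(x,\dots,\sigma^kx)$ is independent over $C$. Then $(\sigma x,\dots,\sigma^{k+1}x)$ is independent over $C_1$. It lies in $F_1\subseteq B_1$, so by admissibility it is independent over $C$. As $x$ is independent over $CF_1$, the first assertion follows by induction.

If \eqref{system} involves iterates of $y$ up to $\sigma^dy$, then a downward induction shows that $y,\dots,\sigma^ky$ are algebraic over $E(\sigma^{k+1}y,\dots,\sigma^{k+d}y)$. So $F/E$ has transcendence degree at most $d|y|$. This proves the claim.

\smallskip
Choose a tuple $x'$ from $U$ as in Lemma \ref{dense}, congruent to $x$ modulo $\mm_w$. By the claim, $x\mapsto x'$ defines a perturbation of $E$ over $C$. By Lemma \ref{lift}(2), it extends to a perturbation $\iota$ of $F$. The tuple $\iota y$ satisfies the image of \eqref{system}, whose coefficients lie in $U$. By (H2), $\iota y$ lies in $U$, and hence $\iota F\subseteq U$.

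A tuple from $F$ which is algebraically independent over $CB_1$ extends to a transcendence basis $t$ of $F/CF_1$. Then $|t|=|x|$, and $x'$ is algebraic over $NU_1(\iota t)$. So $\iota t$ is algebraically independent over $NU_1$.

The condition on $p$-independence is void if the degree of imperfection is finite. Otherwise, a tuple from $F$ which is $p$-independent over $C$ in $B$ extends to a $p$-basis $t$ of $F$ over $C$. Again $|t|=|x|$, and $x'$ lies in $NU^p(\iota t)$. So $\iota t$ is $p$-independent over $N$.
\end{proof}

\begin{prop}\label{types}
An isomorphism between closed fields which is elementary in $V$ is elementary in $U$. Moreover, Fact \ref{DH}(3) holds for $U$.
\end{prop}
\begin{proof}
We show that these isomorphisms form a back-and-forth system. Let $f:A\to A'$ be one of them, and let $B\supseteq A$ be a small elementary substructure of $U$. Extend $f$ to an automorphism $g$ of $V$. Then $gB/A'$ is admissible. Choose $w$ trivial on $gB$, and a perturbation $\iota:gB\to U$ over $A'$ which is free over $A'$. By Lemmas \ref{closed} and \ref{lift}(1), the map $\iota g|_B$ belongs to the system. The other direction is symmetric.

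By density, $U$ and $V$ have the same residue field and value group. Let $r,r'$ be tuples from these sorts with the same type in $V$ over a closed field $A$. Run the argument above with $f=\mathrm{id}_A$, with $g(r)=r'$ and with $B$ containing representatives of $r$. Since $\iota$ fixes residues and values, $r$ and $r'$ have the same type over $A$ in $U$. By compactness, every relation on these sorts which is definable in $U$ is definable in $V$.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{main}
Every Frobenius ultraproduct $(K,v,\sigma)$ is NTP$_2$. For any expansion of it by relations on the residue field and the value group,
$$(K,v,\sigma,\dots)\textrm{ is NTP$_2$ }\Longleftrightarrow (Kv,vK,\sigma,\dots)\textrm{ is NTP$_2$}.$$
\end{thm}
\begin{proof}
In the equivalence, the implication from left to right holds by interpretability. The converse follows from the first assertion and Proposition \ref{enrich}, using Fact \ref{DH}(3) and Proposition \ref{types}. If almost all $K_n$ are perfect, the first assertion is Theorem \ref{VFA}. So it remains to show that $U$ is NTP$_2$.

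Suppose that $\phi(x,y)$ has TP$_2$ in $U$. Add constants for the fixed small model $K\prec U$ and Skolem functions for $U$. By Ramsey's theorem and compactness, we find an array $(b_{ij})_{i<\omega+\omega,\,j<\omega}$ and a tuple $a$ in $U$ with the following properties in the expanded language: the rows are mutually indiscernible, the sequence of rows is indiscernible over $a$, the formula $\phi$ is inconsistent along each row, and $\phi(a,b_{i0})$ holds for all $i$.

Let $C$ be the Skolem hull of $\{b_{i0}:i<\omega\}$ in $U$. Let $A$ be the hull of $Ca$ and, for $i\geq\omega$, let $B_{ij}$ be the hull of $Cb_{ij}$. We enumerate these hulls by Skolem terms, and write $B_j=B_{\omega j}$. All these fields are closed.

\smallskip\noindent
\emph{Claim 1:} The fields $A$ and $B_0$ are linearly disjoint over $C$, and $AB_0$ is closed.

\smallskip
\emph{Proof of Claim 1:} In a formula from $\tp(B_0/A)$, we can replace $b_{\omega0}$ by $b_{i0}$ for large $i<\omega$. So this type is finitely satisfiable in $C$, and linear disjointness follows. For the same reason, a tuple from $A$ which is algebraically dependent over $B_0U_1$ is dependent over $CU_1$. As $A$ is closed, it is then dependent over $CA_1$. Likewise, a tuple from $A$ which is $p$-dependent over $B_0$ in $U$ is $p$-dependent over $C$ in $U$, and hence in $A$. So the inclusion of $A$ into $U$ is free over $B_0$, and Lemma \ref{closed} applies.

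\smallskip\noindent
\emph{Claim 2:} There is $A'\subseteq V$ such that, for every $j$, the pair $(A',B_j)$ has the same type in $V$ as $(A,B_0)$.

\smallskip
\emph{Proof of Claim 2:} Let $r(X,Y)$ be this type. The rows $(B_{ij})_j$ with $i\geq\omega$ are mutually indiscernible and all have the same type, and $A$ realizes every $r(X,B_{i0})$. If $\bigcup_jr(X,B_j)$ were inconsistent, some formula in $r$ would therefore have TP$_2$ in $V$. This is excluded by Theorem \ref{VFA}.

\smallskip
The extension $A'/C$ is isomorphic to $A/C$, so it is admissible. Let $N$ be a closed field containing all $B_j$, and choose $w$ trivial on $A'N$. By Lemma \ref{perturb}, there is a perturbation $\iota:A'\to U$ over $C$ which is free over $N$, and hence over each $B_j$.

By the two claims, $A'$ and $B_j$ are linearly disjoint over $C$. So $\iota\otimes\mathrm{id}$ is a ring homomorphism on $A'[B_j]$. It is congruent to the inclusion modulo $\mm_w$, and therefore extends to a perturbation of $A'B_j$. By Lemma \ref{lift}(1), the pair $(\iota A',B_j)$ has the same type in $V$ as $(A,B_0)$. The field $\iota(A')B_j$ is closed by Lemma \ref{closed}, and $AB_0$ is closed by Claim 1. By Proposition \ref{types}, the two pairs have the same type in $U$. Thus the copy of $a$ in $\iota A'$ satisfies $\phi(x,b_{\omega j})$ for all $j$, a contradiction.
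\end{proof}

We close with a form of the theorem which does not mention ultraproducts.

\begin{cor}
For every formula $\phi(x,y)$ in the language of valued difference fields and every $k$, there is $n$ with the following property. Let $(K,v)$ be any separably closed nontrivially valued field of positive characteristic, and let $q$ be any power of the characteristic. Then $(K,v,x\mapsto x^q)$ contains no $n\times n$ array on which $\phi$ has $k$-inconsistent rows and consistent paths.
\end{cor}
\begin{proof}
Otherwise, take a counterexample for each $n$. Then $\phi$ has TP$_2$ in a nonprincipal ultraproduct of the counterexamples. By Theorem \ref{main}, $q$ must be constant along the ultrafilter. The ultraproduct is then a separably closed valued field with a definable map. Such a structure is NIP (see \cite[Theorem 5.1]{AJ}), and hence NTP$_2$, a contradiction.
\end{proof}

\end{document}
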